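\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\def\zz{{\bf Z}}
\def\qq{{\bf Q}}
\def\ff{{\bf F}}
\def\fb{\overline{\bf F}}
\def\co{\colon\thinspace}
\def\gt{g_4^{\rm top}}
\def\cs{\mathbin{\#}}
\DeclareMathOperator{\lk}{lk}

\title{Knot Mutation: The Smooth 4--Genus of Topologically Slice Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim and Livingston showed that any two nonnegative integers occur as the
4--genera of a knot and a mutant. In their examples the smooth and topological
genera agree. We prove that the smooth and topological 4--genera of a knot and
a mutant can all four be prescribed, subject only to each topological genus
being at most the corresponding smooth one. In particular, a topologically
slice mutant of a smoothly slice knot can have any smooth 4--genus. The proof
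rests on a smooth counterpart of Gilmer's genus bound, obtained by applying
Furuta's $10/8$ theorem to metabelian covers. We also observe that a positive
mutation changes either genus by at most one.
\end{abstract}

\maketitle

\section{Introduction}

A knot $K$ has a smooth 4--genus $g_4(K)$ and a topological, locally flat,
4--genus $\gt(K)\le g_4(K)$. In this paper we determine which values the two
invariants can take together on a knot and its mutants. The difficulty lies in
the topologically slice case, where we need a genus bound that is sensitive
both to smooth structure and to mutation.

\vskip.1in
\noindent{\em Mutation and the Two 4--Genera.}
To form a mutant $K^*$ of $K$, one chooses a ball meeting $K$ in two arcs and
gives it a half turn that freely permutes the four endpoints. Write $K^r$ for
the reverse of $K$ and $-K$ for its concordance inverse. Kearton~\cite{kea}
noted that $K_1\cs K_2$ and $K_1\cs K_2^r$ are mutants, and deduced that
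mutation does not preserve concordance. Using this observation, S.-G.~Kim and
Livingston~\cite{kl} realized every pair $(m,n)$ of nonnegative integers as
$(g_4(K),g_4(K^*))$. Their lower bounds come from Casson--Gordon signatures,
so their examples satisfy $\gt=g_4$. Our main result removes this restriction.

\begin{thm}\label{main}
Let $(a_1,m_1),\ldots,(a_k,m_k)$ be pairs of integers with $0\le a_i\le m_i$.
There are knots $K_1,\ldots,K_k$, any two of which differ by a single
mutation, such that $\gt(K_i)=a_i$ and $g_4(K_i)=m_i$ for all $i$.
\end{thm}

The theorem of~\cite{kl} is the case $k=2$, $a_i=m_i$. At the other extreme we
have:

\begin{cor}\label{topslice}
For all $m,n\ge0$ there are topologically slice mutants $K$ and $K^*$ with
$g_4(K)=m$ and $g_4(K^*)=n$.
\end{cor}

Topologically slice mutants have been distinguished in smooth concordance
before. Piccirillo~\cite{pic} proved that the Conway knot, a mutant of the
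slice Kinoshita--Terasaka knot, is not slice; this gives the case $(0,1)$ of
the corollary. The Conway knot has since been shown to have infinite order by
Donatone, Kegel, Lewark and Tru\"ol~\cite{dklt} and by Golla and
Pinz\'on-Caicedo~\cite{gp}. T.~Kim and Livingston~\cite{tkl} found
topologically slice knots that are not smoothly concordant to their reverses.
These results obstruct slice disks. To our knowledge, no topologically slice
mutants were known whose smooth 4--genera differ by more than one.

\vskip.1in
\noindent{\em The Distance from a Knot to its Reverse.}
Set $D(X)=X\cs -X^r$. This is a mutant of the slice knot $X\cs -X$, and
$g_4(D(X))$ is the least genus of a smooth cobordism from $X$ to $X^r$. That
distance is studied in~\cite{liv}, by methods that apply equally in the two
categories. Theorem~\ref{main} will follow from the next result.

\begin{thm}\label{growth}
For every $\epsilon>0$ there is a topologically slice knot $X$ such that
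$$(1-\epsilon)n<g_4(nD(X))\le n\qquad\mbox{for all } n\ge1.$$
\end{thm}

Every concordance homomorphism that is insensitive to reversal, such as
$\tau$, $s$ or $\Upsilon$, vanishes on $D(X)$. The cyclic branched covers of
$D(X)$ are diffeomorphic to those of a slice knot. We therefore pass to the
metabelian covers of Casson and Gordon~\cite{cg1,cg2}. The outline is that of
Gilmer~\cite{gil} and of~\cite{kl}, but the signatures of a companion knot are
replaced by the size of the smooth spin 4--manifolds bounded by its branched
cover. The resulting bound, Theorem~\ref{bound}, is the main new tool.

The $10/8$ theorem has been applied to knots in other ways, for instance by
Donald and Vafaee~\cite{dv}. Konno, Miyazawa and Taniguchi~\cite{kmt} used a
$10/8$ inequality for double branched covers, with torus knots among the
examples, to separate smooth and topological stabilizing numbers.
Section~\ref{companion} is related in spirit to their work.

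\vskip.1in
\noindent{\em Positive Mutation.}
A mutation is {\em positive} if the half turn respects the orientations of the
strands at the four endpoints. The mutations in Theorem~\ref{main} cannot in
general be taken to be positive.

\begin{thm}\label{positive}
A knot and a positive mutant of it cobound a smooth surface of genus one in
$S^3\times[0,1]$. Hence their 4--genera differ by at most one in each
category.
\end{thm}

A difference of one does occur~\cite{kirk,pic}. The proof, in
Section~\ref{possec}, is elementary, and the fact may be known to experts.

\section{Background on Spin Fillings and Covers}

Manifolds are smooth, compact and oriented, but need not be connected.
Surfaces bounded by knots are connected. We write $b_2$ for the rational Betti
number and $\sigma$ for the signature. For a knot $K$, the exterior, the
0--surgery and the $q$--fold cyclic branched cover are denoted $E_K$, $M_K$
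and $\Sigma_q(K)$.

Let $q$ be prime, let $K$ bound a genus $g$ surface in $B^4$, and let $W$ be
the $q$--fold cover of $B^4$ branched over the surface. It is standard
(see~\cite{viro,gil}) that $H_1(W)$ is finite and that
\begin{equation}\label{cover}
b_2(W)=2g(q-1),\qquad |\sigma(W)|=\Big|\sum_{k=1}^{q-1}\sigma_{k/q}(K)\Big|,
\end{equation}
where $\sigma_{k/q}$ is the Levine--Tristram signature at $e^{2\pi ik/q}$.

A framed circle in a spin 3--manifold inherits a spin structure. Call the
circle {\em even} if this is the bounding structure. We use three standard
facts.
\begin{enumerate}
\item[(S1)] A spin structure on a 4--manifold extends over a 2--handle if and
only if the attaching circle is even. It always extends over oriented handles
of other indices.
\item[(S2)] The boundary of an embedded oriented surface with one boundary
component, framed by that surface, is even.
\item[(S3)] The bounding spin structure on a circle pulls back to the bounding
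structure under a connected cover of odd degree.
\end{enumerate}

\begin{thm}[Furuta's Theorem \cite{fur}]
Every closed smooth spin 4--manifold $Z$ satisfies $4b_2(Z)\ge5|\sigma(Z)|$.
\end{thm}

In this formulation the definite case is Donaldson's theorem~\cite{don}. For
an integral homology 3--sphere $Y$, define
$$\|Y\|=\inf\frac{b_2(Z)}{r},$$
where the infimum is over all $r\ge1$ and all spin 4--manifolds $Z$ whose
boundary is a disjoint union of $r$ copies of $Y$. Clearly $\|-Y\|=\|Y\|$.

\begin{lem}\label{norm}
Let $Y$ be an integral homology sphere.
\begin{enumerate}
\item If $Y$ bounds a spin manifold $Z$, then
$9\|Y\|\ge5|\sigma(Z)|-4b_2(Z)$.
\item If $Y'$ is a connected sum of $u$ copies of $Y$ and $v$ copies of $-Y$,
then $\|Y'\|\ge|u-v|\,\|Y\|$.
\end{enumerate}
\end{lem}

\begin{proof}
Gluing along $Y$ does not change $H_2$, and it preserves the property of being
spin because $Y$ has only one spin structure.

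(1) Let $Z'$ be spin with boundary $r$ copies of $Y$. Close it up with $r$
copies of $-Z$. Furuta's Theorem gives
$$4\big(b_2(Z')+rb_2(Z)\big)\ge5\big(r|\sigma(Z)|-b_2(Z')\big),$$
which rearranges to the claim.

(2) Given a spin manifold bounded by $r$ copies of $Y'$, attach 3--handles
along the summing spheres, and then glue copies of $Y$ to copies of $-Y$ in
pairs. This does not increase $b_2$, and it leaves $r|u-v|$ copies of $Y$, or
of $-Y$, as boundary.
\end{proof}

The covers that we construct may have uncontrolled Betti numbers. As in the
work of Casson and Gordon, the remedy is to use an infinite cyclic cover. Fix
a prime $p$ and let $\Lambda_p=\zz_p[t,t^{-1}]$, with quotient field
$\zz_p(t)$. Here $\zz_p$ denotes the integers mod $p$. For a finite complex
$Z$ with a class $\phi\in H^1(Z;\zz)$, set
$$b(Z)=\mbox{rank}_{\Lambda_p}H_2(Z;\Lambda_p)=\dim H_2(Z;\zz_p(t)),$$
with coefficients twisted by $\phi$. A cover of $Z$ is always given the
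pullback of $\phi$, whether or not that class is primitive.

\begin{lem}\label{betti}
The number $b$ has the following properties.
\begin{enumerate}
\item $b(Z)\le\dim H_2(Z;\zz_p)$.
\item If $Z'$ is the cover of $Z$ defined by $\phi$ mod $q$, then
$b(Z')=q\,b(Z)$.
\item If $Z'$ is the $p^j$--fold cover defined by a homomorphism
$H_1(Z)\to\zz_{p^j}$, then $b(Z')\le p^j\,b(Z)$.
\item If $Z'$ is obtained from $Z$ by attaching cells, $c$ of which have
dimension two, and $\phi$ is extended to $Z'$, then $b(Z')\le b(Z)+c$.
\item If $Z$ is a spin 4--manifold bounded by $r$ copies of an integral
homology sphere $Y$, then $r\|Y\|\le b(Z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z_k$ be the $k$--fold cover defined by $\phi$ mod $k$. There is an exact
sequence
$$0\to H_2(Z;\Lambda_p)/(t^k-1)\to H_2(Z_k;\zz_p)\to
\ker\big(t^k-1\mid H_1(Z;\Lambda_p)\big)\to0.$$
Taking $k=1$ gives (1). The torsion submodules of $H_*(Z;\Lambda_p)$ are
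finite, so the sequence also shows that $b_2(Z_k)\le k\,b(Z)+d$ with $d$
independent of $k$. In the setting of (5), $Z_k$ is spin, and its boundary is
$kr$ copies of $Y$ because $H^1(Y)=0$. Thus $kr\|Y\|\le k\,b(Z)+d$, and (5)
follows on letting $k\to\infty$.

In (2), $H_2(Z';\Lambda_p)=H_2(Z;\Lambda_p)\otimes_{\zz_p}\zz_p[\zz_q]$ with
$t$ acting diagonally. This has rank $q^2b(Z)$ over $\zz_p[t^{\pm q}]$, and so
rank $q\,b(Z)$ over $\Lambda_p$. In (3), the group ring of $\zz_{p^j}$ over
$\zz_p(t)$ is $\zz_p(t)[z]/(z-1)^{p^j}$. The powers of $z-1$ filter it with
$p^j$ quotients, each a copy of $\zz_p(t)$ on which $z$ acts trivially, and
the coefficient exact sequences give the inequality. Finally, (4) follows from
the exact sequence of the pair $(Z',Z)$.
\end{proof}

\section{A Smooth Bound on the 4--Genus}

A {\em pattern} is a knot $R$ together with curves $\eta_1,\ldots,\eta_s$ in
its complement that bound disjoint disks in $S^3$ and satisfy
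$\lk(\eta_i,R)=0$. The {\em satellite} $R(J_1,\ldots,J_s)$ is formed by tying
the strands through the $i$th disk into the {\em companion} knot $J_i$, with
framing zero. Equivalently, a neighborhood of $\eta_i$ is replaced by
$E_{J_i}$, with the meridian of $J_i$ glued to the longitude of $\eta_i$ and
the longitude of $J_i$ to the meridian of $\eta_i$.

Let $K$ be a connected sum of satellites, and let
$\chi\co H_1(\Sigma_q(K))\to\zz_p$ be a character. Each companion exterior
$E_J$ lifts to $q$ disjoint copies in $\Sigma_q(K)$. Call a copy {\em active}
if $\chi$ is nonzero on its meridian. Let $Y(\chi)$ be the connected sum of
the manifolds $\Sigma_p(J)$, taken with one summand for each active copy of
each companion exterior.

\begin{thm}\label{bound}
Fix an odd prime $p$, a prime $q$ and a finite set of patterns. There is a
constant $C$ with the following property. Let $K=K_1\cs\cdots\cs K_n$,
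$n\ge1$, where each $K_i$ is a satellite on one of these patterns and
$\Sigma_p(J)$ is an integral homology sphere for every companion $J$. Suppose
that $K$ bounds a smooth surface $F\subset B^4$ of genus $g$, with $q$--fold
branched cover $W$. If $\chi\co H_1(\Sigma_q(K))\to\zz_p$ vanishes on the
kernel of $H_1(\Sigma_q(K))\to H_1(W)$, then
$$\|Y(\chi)\|\le C(n+g).$$
\end{thm}

What matters is that $C$ does not depend on the companions. It plays the role
that the Cheeger--Gromov constant plays in~\cite{ct}.

\begin{proof}
We may assume that some copy is active. Let $s$ be the largest number of
curves in any of the patterns. We build a spin manifold bounded by copies of
$Y(\chi)$ and apply Lemma~\ref{betti}(5).

\vskip.05in
\noindent{\em Step 1: Splitting the boundary.}
Let $V_0$ be the exterior of $F$, with the spin structure restricted from
$B^4$, and let $\phi\in H^1(V_0)$ be linking number with $F$. By Alexander
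duality, $\dim H_2(V_0;\zz_p)=2g$. We have $\partial V_0=E_K\cup(F\times
S^1)$, and $E_K$ is the union of the $E_{K_i}$ and the product of a planar
surface with a meridian circle. Thus
$$\partial V_0=(E_{K_1}\sqcup\cdots\sqcup E_{K_n})\cup(F'\times S^1),$$
where $F'$ has genus $g$ and $n$ boundary circles. Choose the product
structure so that $\phi$ vanishes on $F'\times\{1\}$. The boundary circles of
$F'\times\{1\}$ are then longitudes of the $K_i$.

Consider these $n$ circles, together with $g$ circles that cut off disjoint
punctured tori in $F'$. For each of the $n+g$ circles $\gamma$, attach
$D^2\times S^1\times[-1,1]$ to $V_0$ along a neighborhood
$\gamma\times S^1\times[-1,1]$ of the torus $\gamma\times S^1$. The resulting
manifold $V$ has boundary
$$\partial V=M_{K_1}\sqcup\cdots\sqcup M_{K_n}\sqcup
(g\mbox{ copies of }T^3)\sqcup(S^2\times S^1).$$
Each attachment consists of a 2--handle along $\gamma$, framed by the torus,
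and a 3--handle. The circle $\gamma$ bounds a surface in $\partial V_0$,
either a Seifert surface or a punctured torus, which induces this framing and
on which $\phi$ vanishes. Hence $\phi$ extends over $V$, and by (S1) and (S2)
so does the spin structure. By Lemma~\ref{betti}(1) and (4),
$b(V)\le n+3g$.

\vskip.05in
\noindent{\em Step 2: Passing to a cover.}
By hypothesis, $\chi$ is defined on the image of $H_1(\Sigma_q(K))$ in
$H_1(W)$. Since $\zz[1/p]/\zz$ is divisible, $\chi$ extends to a homomorphism
$H_1(W)\to\zz_{p^j}\supset\zz_p$ for some $j\ge1$. Restrict this to the
$q$--fold cover of $V_0$, which lies in $W$. The lifts of the circles $\gamma$
bound lifts of the surfaces just described. So the character extends over the
$q$--fold cover of $V$, and there it defines a $p^j$--fold cover
$\widetilde V$. Give $\widetilde V$ the pulled back spin structure. By
Lemma~\ref{betti}(2) and (3),
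$$b(\widetilde V)\le p^jq(n+3g).$$

The first homology of the $q$--fold cover of $M_{K_i}$ is carried by the cover
of $E_{K_i}$, where the character agrees with $\chi$ and so takes values in
$\zz_p$. Let $\widetilde M_i$ be the resulting $p$--fold cover, which may be
disconnected. Then $\partial\widetilde V$ consists of $p^{j-1}$ copies of each
$\widetilde M_i$ and at most $p^j(g+1)$ further components, each diffeomorphic
to $T^3$ or $S^2\times S^1$.

\vskip.05in
\noindent{\em Step 3: Separating the companions.}
The preimage in $\widetilde M_i$ of an active copy of $E_J$ is the connected
$p$--fold cyclic cover of $E_J$. The preimage of an inactive copy consists of
$p$ copies of $E_J$. Altogether $\widetilde M_i$ contains at most $pqs$ such
pieces, each bounded by a torus. On each torus choose one component $\mu$ of
the preimage of a meridian of $J$, and frame it by the torus.

The spin structure on $E_K$ is restricted from $S^3$. In $S^3$ the meridian of
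$J$ bounds a meridian disk of the solid torus complementary to $E_J$, so it is
even. The circle $\mu$ covers it with degree $1$ or $p$, and is therefore even
by (S3). Also $\phi(\mu)=0$. Attach a 2--handle along each $\mu$. This
compresses each torus to a sphere, along which we attach a 3--handle. Both
$\phi$ and the spin structure extend over these handles.

The effect on the boundary is to cut along the tori and to Dehn fill both
sides with slope $\mu$. A piece over an active copy becomes $\Sigma_p(J)$. A
piece over an inactive copy becomes $S^3$, which we cap with a ball. The rest
of $\widetilde M_i$ becomes a closed manifold $M_i'$. Do this in every copy of
every $\widetilde M_i$, using at most $p^jqsn$ 2--handles in all. Then attach
1--handles to assemble the manifolds $\Sigma_p(J)$ into $p^{j-1}$ copies of
$Y(\chi)$. Call the result $V'$.

Let $(R,\{\eta_l\})$ be the pattern of $K_i$. Then $M_i'$ is obtained from the
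exterior of the $\eta_l$ in $M_R$ by taking the $q$--fold cyclic cover, then a
cover defined by a $\zz_p$--valued character, and then filling along the
preimages of the longitudes of the $\eta_l$. The class $\phi$ on $M_i'$ is
determined by linking number with $R$. Consequently the pairs $(M_i',\phi)$
belong to a finite list that depends only on $p$, $q$ and the patterns.

\vskip.05in
\noindent{\em Step 4: Capping off.}
We have $\Omega_3^{\rm spin}(S^1)\cong\Omega_3^{\rm spin}\oplus\Omega_2^{\rm
spin}\cong\zz_2$. So for any closed spin 3--manifold $M$ and any $\phi\in
H^1(M)$, two copies of $M$ bound a spin manifold $U$ over which $\phi$
extends. Choose such a $U$, with a cell structure relative to its boundary, for
each spin structure on each pair in the finite list. Do the same for $T^3$ and
$S^2\times S^1$, each with one fixed primitive class. Up to orientation
preserving diffeomorphism, every class on these two manifolds is a multiple of
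the fixed one, so these choices serve for all $\phi$. Only finitely many $U$
have been chosen. Let $c$ bound their numbers of relative 2--cells.

Take two copies of $V'$, and use the manifolds $-U$ to cap off, in
corresponding pairs, all the boundary except the copies of $Y(\chi)$. We
obtain a spin manifold $Z$, with an extension of $\phi$, whose boundary is
$2p^{j-1}$ copies of $Y(\chi)$. By Lemma~\ref{betti}(4) and (5),
$$2p^{j-1}\|Y(\chi)\|\le b(Z)\le2p^jq(n+3g+sn)+c\,p^j(n+g+1).$$
The dependence on $j$ cancels, and the theorem holds with $C=pq(s+3)+pc$.
\end{proof}

\section{The Building Blocks}

We apply Theorem~\ref{bound} with $p=3$ and $q=13$. This calls for a suitable
companion and a suitable pattern.

\subsection{The Companion}\label{companion}
A {\em null-homologous twist} on a knot is $\pm1$ surgery on an unknot having
linking number zero with it. We quote three results, in which $g_{\rm alg}$
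denotes the algebraic genus of Feller and Lewark.

\begin{enumerate}
\item For $k\ge4$ prime to 3, the torus knot $T(3,k)$ can be unknotted by
$\lceil2k/3\rceil$ null-homologous twists (Baader, Banfield and
Lewark~\cite{bbl}).
\item A null-homologous twist changes $g_{\rm alg}$ by at most one
(McCoy~\cite{mcc}).
\item $g_{\rm alg}(K)$ is the least genus of a connected oriented surface in
$S^3$ whose boundary consists of $K$ and a knot of Alexander polynomial one
(Feller and Lewark~\cite[Theorem 2]{fl}).
\end{enumerate}

Let $T=T(3,31)$. By these results there is a knot $J_0$ of Alexander
polynomial one and a {\em smooth} cobordism of genus at most $21$ from $T$ to
$J_0$. Fix such a knot. It is topologically slice by Freedman's
theorem~\cite[11.7B]{fq}, and $Y_0=\Sigma_3(J_0)$ is an integral homology
sphere.

\begin{thm}\label{j0}
$\|Y_0\|>1$.
\end{thm}

\begin{proof}
We first show that $\Sigma_3(T)$ bounds a spin manifold with $b_2=6$. Let $O$
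be the unknot, presented as the closure of the 3--braid $\sigma_1\sigma_2$,
and let $\alpha$ be the braid axis. Surgery on $\alpha$ with coefficient
$-1/10$ turns $O$ into $T$. Equivalently, we perform 0--surgery on $\alpha$
and 10--surgery on a small meridian of $\alpha$. Since $\lk(\alpha,O)=3$, each
of these two curves has three lifts to $\Sigma_3(O)=S^3$, and $\Sigma_3(T)$ is
surgery on the six lifts with the lifted framings.

The lifts of the meridian have framing $10$. Let $\alpha_1,\alpha_2,\alpha_3$
be the lifts of $\alpha$. Together they bound the preimage of a disk spanning
$\alpha$, and this surface induces the lifted framings. So the framing of
$\alpha_1$ is $-\lk(\alpha_1,\alpha_2)-\lk(\alpha_1,\alpha_3)$. By cyclic
symmetry the two linking numbers are equal, and the three $\alpha_i$ have the
same framing. All six framings are thus even, and the corresponding
2--handlebody $Z_0$ is spin with $b_2(Z_0)=6$.

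Next we compute $\sigma_{1/3}(T)$. By the torus knot formula~\cite{lit}, it is
up to sign the number of sums $i/3+k/31$, with $1\le i\le2$ and $1\le k\le30$,
that lie in $(1/3,4/3)$, minus the number that do not. For $i=1$ all thirty
lie in the interval, and for $i=2$ twenty do. Hence
$|\sigma_{1/3}(T)|=50-10=40$. Also $\sigma_{2/3}=\sigma_{1/3}$, and the
signatures of $J_0$ vanish.

The knot $T\cs-J_0$ bounds a smooth surface of genus at most 21 in $B^4$. Let
$Z_1$ be the 3--fold branched cover. By~(\ref{cover}), $b_2(Z_1)\le84$ and
$|\sigma(Z_1)|=80$. The spin structure of $B^4$ pulls back to the complement
of the branch set. By (S3) it is the bounding structure on a meridian of the
branch set, so it extends over $Z_1$.

Attach a 3--handle to $Z_1$ so that its boundary becomes
$\Sigma_3(T)\sqcup-Y_0$, and cap the first component with $-Z_0$. The spin
structures match, because $H_1(\Sigma_3(T))$ has odd order
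$|\Delta_T(e^{2\pi i/3})|^2=31^2$. We obtain a spin manifold bounded by $-Y_0$
with $b_2\le90$ and $|\sigma|\ge74$. By Lemma~\ref{norm}(1),
$9\|Y_0\|\ge370-360=10$.
\end{proof}

\subsection{The Pattern}
Let $\Lambda=\zz[t,t^{-1}]$, $f(t)=t^3-t-1$ and $\bar f(t)=f(t^{-1})$. Modulo
$f$ one has $t^9\equiv3t^2+4t+2$ and $t^{13}\equiv9t^2+12t+7$, so that
$t^{13}-1\equiv3t^9$. Therefore
$$\ff:=\Lambda/(f,t^{13}-1)=\Lambda/(f,3),\qquad
\fb:=\Lambda/(\bar f,t^{13}-1)=\Lambda/(\bar f,3).$$
Up to a unit, $\bar f$ is $t^3+t^2-1$. This polynomial and $f$ are distinct
and irreducible mod 3. Thus $\ff$ and $\fb$ are fields of order 27 that are
not isomorphic as $\Lambda$--modules.

\begin{lem}\label{nine}
Let $x$ be a nonzero element of $\ff$ and let $\chi\co\ff\to\zz_3$ be a
nonzero additive character. Then $\chi(t^ix)\ne0$ for exactly nine values of
$i\in\zz_{13}$. The same holds for $\fb$.
\end{lem}

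\begin{proof}
Since $t$ has order 13, the elements $\pm t^ix$ are the 26 nonzero elements of
the field. The character is nonzero on 18 of them.
\end{proof}

We realize $f$ by a ribbon knot with one band, in the manner of
Terasaka~\cite{ter}. Let $A\subset S^3$ be an unknotted, untwisted, oriented
annulus. The group of the unlink $\partial A$ is free on positively oriented
meridians $x$ and $y$, chosen so that a small curve $\eta_1$ encircling $A$
represents $u=yx^{-1}$. Join the components of $\partial A$ by an orientation
respecting band whose core follows the word
$$w=(xu^{-1}x^{-1})(x^2u^{-1}x^{-2}).$$
Call the resulting ribbon knot $R$. The exterior $Q$ of its ribbon disk has
one 0--handle, two 1--handles and one 2--handle~\cite[Section 6.2]{gs}, and
our choice of core means that the relation given by the 2--handle is
$y=wxw^{-1}$. The belt circle of the 2--handle is a small curve $\eta_2$
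encircling the band. We take $\eta_1$ to bound a disk that meets $A$ in one
spanning arc and misses the band, and $\eta_2$ to bound a disjoint disk that
meets the band in one spanning arc and misses $A$. Then $(R,\eta_1,\eta_2)$ is
a pattern.

Throughout, $t$ acts on the homology of a cyclic cover by the deck
transformation belonging to the positively oriented meridian.

\begin{lem}\label{module}
$H_1(\Sigma_{13}(R))\cong\ff\oplus\fb$. A lift of $\eta_1$ has nonzero
component in $\ff$, and a lift of $\eta_2$ is a nonzero element of $\fb$.
\end{lem}

\begin{proof}
In the generators $x$ and $u$ the relation reads $u=wxw^{-1}x^{-1}$. If $e$ is
the class of a lift of $u$ to the infinite cyclic cover, then $w$ lifts to
$-(t+t^2)e$, and the relation becomes $e=-(1-t)(t+t^2)e$, that is, $fe=0$. So
the chain complex of $Q$ over $\Lambda$ is
$$\Lambda\xrightarrow{\ (0,\,f)\ }\Lambda^2
\xrightarrow{\ (t-1,\,0)\ }\Lambda.$$
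It follows that $H_2(Q;\Lambda)=0$ and that $H_1(Q;\Lambda)=\Lambda/(f)$ is
generated by $\eta_1$. By duality, $H_1(Q,\partial Q;\Lambda)=0$, and
$H_2(Q,\partial Q;\Lambda)=\Lambda/(\bar f)$ is generated by the cocore of the
2--handle. Since $\partial Q=M_R$, we get an exact sequence
$$0\to\Lambda/(\bar f)\to H_1(M_R;\Lambda)\to\Lambda/(f)\to0$$
in which $\eta_2$ generates the submodule and $\eta_1$ generates the quotient.
Multiplication by $t^{13}-1$ is injective on $\Lambda/(f)$, so the sequence
remains exact modulo $t^{13}-1$. It becomes
$0\to\fb\to H_1(\Sigma_{13}(R))\to\ff\to0$. This splits, since the
annihilators of $\ff$ and $\fb$ are distinct maximal ideals.
\end{proof}

\section{The Basic Examples}

For a positive integer $N$, set
$$X_N=R(NJ_0,\,-2NJ_0),\qquad L_N=D(X_N)=X_N\cs-X_N^r.$$

\begin{thm}\label{upper}
The knots $X_N$ and $L_N$ are topologically slice, and $g_4(L_N)\le1$.
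\end{thm}

\begin{proof}
The companions are topologically slice, so $X_N$ is topologically concordant
to the ribbon knot $R$. This proves the first claim.

Cutting the band of $X_N$ is a saddle move. It produces the oriented boundary
of an annulus, namely $A$ tied into the knot $NJ_0$. The boundary of any
oriented annulus is isotopic to its reverse, by a half turn of the annulus
about its core. So $X_N$ and $X_N^r$ are each one saddle move from the same
two-component link. The two saddles form a genus one cobordism between them.
\end{proof}

Knot exteriors are homology solid tori, so Lemma~\ref{module} holds for $X_N$
as well, with the lifts of $\eta_1$ and $\eta_2$ now being the meridians of
the lifted companion exteriors. The knot $-X_N^r$ is the mirror image of
$X_N$, a satellite on the mirror image pattern. Reflection takes a positively
oriented meridian to a negatively oriented one. Hence
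$\Sigma_{13}(-X_N^r)$ is $-\Sigma_{13}(X_N)$ {\em with $t$ replaced by
$t^{-1}$}. In particular,
$$H_1(\Sigma_{13}(nL_N))\cong\ff^{2n}\oplus\fb^{2n},$$
where each of the $2n$ summands of the knot contributes one $\ff$ and one
$\fb$.

Say that a $\zz_3$--valued character on this group has {\em type $\ff$} if it
vanishes on $\fb^{2n}$, and {\em type $\fb$} if it vanishes on $\ff^{2n}$. As
in~\cite{kl}, the effect of reversal is that the contributions of the summands
to a character of a single type cannot cancel.

\begin{thm}\label{weight}
Let $\chi$ be a character on $H_1(\Sigma_{13}(nL_N))$ of type $\ff$ or of type
$\fb$ that is nonzero on $k$ of the $2n$ summands. Then $\|Y(\chi)\|\ge9Nk$.
\end{thm}

\begin{proof}
The manifold $Y(\chi)$ is a connected sum of copies of $Y_0$ and $-Y_0$, which
we count with signs. In a summand $X_N$, an active copy at a lift of $\eta_1$
contributes $N$, and one at a lift of $\eta_2$ contributes $-2N$.

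Suppose that $\chi$ is nonzero on such a summand, and apply Lemmas~\ref{nine}
and~\ref{module}. If $\chi$ has type $\ff$, it is nonzero on nine lifts of
$\eta_1$ and on no lift of $\eta_2$. If it has type $\fb$, it is nonzero on
nine lifts of $\eta_2$ and on either nine or none of the lifts of $\eta_1$.
For a summand $-X_N^r$ the two types are interchanged and all signs are
reversed. The contribution of a summand on which $\chi\ne0$ is therefore as
follows.
$$\begin{array}{c|cc}
 & X_N & -X_N^r\\ \hline
\mbox{type }\ff & 9N & 9N\mbox{ or }18N\\
\mbox{type }\fb & -9N\mbox{ or }-18N & -9N
\end{array}$$
The entries in each row have the same sign, so the total has absolute value at
least $9Nk$. Now apply Lemma~\ref{norm}(2) and Theorem~\ref{j0}.
\end{proof}

\section{The Growth of $g_4(nL_N)$}

It remains to find a character to which Theorems~\ref{bound} and~\ref{weight}
both apply. The following is Gilmer's counting argument~\cite{gil}, carried
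out over the ring $\zz[\zeta]$, where $\zeta=e^{2\pi i/13}$. It uses only the
orders of the groups involved. The row reduction at the end is taken
from~\cite{kl}.

\begin{lem}\label{count}
Suppose that $nL_N$ bounds a smooth surface of genus $g<n$ in $B^4$, with
13--fold branched cover $W$. Then there is a character of type $\ff$ or of
type $\fb$ that vanishes on the kernel of $H_1(\partial W)\to H_1(W)$ and is
nonzero on at least $n-g$ of the $2n$ summands.
\end{lem}

\begin{proof}
Put $H=H_1(\partial W)$, a group of order $27^{4n}$. The kernel $P$ in
question is the image of $\partial\co H_2(W,\partial W)\to H$. Let $G$ be the
torsion subgroup of $H_2(W,\partial W)$. Since $H_1(W)$ is finite, duality and
the universal coefficient theorem identify $\partial|_G$ with the restriction
map
$$\mbox{Hom}(H_1(W),\qq/\zz)\to\mbox{Hom}(H,\qq/\zz).$$
The image of this map consists of the characters that vanish on $P$. Hence
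$|\partial G|=|H/P|$.

By~(\ref{cover}), the group $B=H_2(W,\partial W)/G$ is free abelian of rank
$24g$. Since $H_2(B^4,S^3;\qq)=0$, the transfer shows that
$1+t+\cdots+t^{12}$ annihilates $B$. So $B$ is a torsion free module, and thus
a projective module, of rank $2g$ over the Dedekind domain $\zz[\zeta]$. Now
$P/\partial G$ is a quotient of $B$. As a subquotient of $H$, it is also a sum
of copies of $\ff$ and $\fb$. It is therefore a quotient of
$(B\otimes_{\zz[\zeta]}\ff)\oplus(B\otimes_{\zz[\zeta]}\fb)$, which has order
$27^{4g}$. We conclude that
$$27^{4n}=|H/P|\cdot|P/\partial G|\cdot|\partial G|\le27^{4g}\,|H/P|^2.$$

Thus $H/P\cong\ff^{d}\oplus\fb^{d'}$ with $d+d'\ge2(n-g)$, and one of $d$,
$d'$ is at least $n-g$. The characters of the corresponding type form a vector
space of dimension $2n$ over a field of order 27, with one coordinate for each
summand of the knot. Those that vanish on $P$ form a subspace of dimension at
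least $n-g$. Put a basis of this subspace in reduced row echelon form. The sum
of the basis vectors is nonzero in every pivot coordinate, and is the required
character.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{growth}]
Let $C$ be the constant of Theorem~\ref{bound} for $p=3$, $q=13$, and the two
patterns given by $(R,\eta_1,\eta_2)$ and its mirror image. Choose
$N>C/(3\epsilon)$ and let $X=X_N$. By Theorem~\ref{upper}, $X$ is
topologically slice and $g=g_4(nL_N)$ is at most $n$.

If $g=n$ there is nothing more to prove. Otherwise let $\chi$ be the character
given by Lemma~\ref{count}. The knot $nL_N$ is a sum of $2n$ satellites whose
companions have Alexander polynomial one. So Theorems~\ref{weight}
and~\ref{bound} give
$$9N(n-g)\le\|Y(\chi)\|\le C(2n+g)\le3Cn.$$
Hence $n-g\le Cn/(3N)<\epsilon n$.
\end{proof}

\section{Proof of Theorem~\ref{main}}

For the topological genus we use the examples of Kim and Livingston. They show
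in~\cite[Sections 4 and 5]{kl}, with a smooth upper bound and a lower bound
valid in both categories, that for each $a\ge0$ there is a knot $A_a$ with
$$\gt(D(A_a))=g_4(D(A_a))=a.$$
In their notation $A_a=aK_J$. We take $A_0$ to be the unknot, so
Corollary~\ref{topslice} does not depend on their result.

\begin{thm}\label{distance}
For all integers $0\le a\le m$ there is a knot $B$ with $\gt(D(B))=a$ and
$g_4(D(B))=m$. If $a=0$, then $B$ can be taken to be topologically slice.
\end{thm}

\begin{proof}
Let $X$ be given by Theorem~\ref{growth} with $\epsilon=1/2$. For $n\ge0$
consider
$$D(A_a\cs nX)=D(A_a)\cs nD(X).$$
Each of these knots has topological 4--genus $a$, since $D(X)$ is
topologically slice. Let $h(n)$ be the smooth 4--genus. Then $h(0)=a$, and
$|h(n+1)-h(n)|\le g_4(D(X))\le1$. Moreover
$h(n)\ge g_4(nD(X))-a\ge n/2-a$, which is unbounded. So $h(n)=m$ for some $n$,
and we take $B=A_a\cs nX$.
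\end{proof}

To prove Theorem~\ref{main}, choose a knot $B_i$ for each pair $(a_i,m_i)$ as
in Theorem~\ref{distance}. Let $K_i$ be the connected sum of
$B_i\cs-B_i^r$ with the knots $B_l\cs-B_l$ for all $l\ne i$. Then $K_i$ is
smoothly concordant to $D(B_i)$, so it has the required genera. For $i\ne j$,
reversing the summand $(-B_i^r)\cs(-B_j)$ of $K_i$ produces $K_j$. By
Kearton's observation, this is a single mutation. \qed

\vskip.1in
These examples are connected sums, and the argument makes essential use of the
Alexander module. It does not decide whether Corollary~\ref{topslice} holds
for knots of Alexander polynomial one.

\section{Positive Mutation}\label{possec}

We conclude with the proof of Theorem~\ref{positive}. It uses the pair of arcs
with which Kirk and Livingston~\cite{kirk} compare the Seifert forms of
positive mutants.

Let the sphere $S$ divide $K$ into tangles $T_1$ and $T_2$, and let $\rho$ be
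the half turn of $S$ defining the positive mutant $K^*$. Then $\rho$
interchanges the two positive points of $K\cap S$, and also the two negative
points. In $S/\rho$, join the images of these two pairs by an embedded arc
that misses the branch points. It lifts to disjoint arcs $\delta$ and
$\rho\delta$ in $S$, each running from a positive point to a negative one.
Closing $T_i$ with these arcs gives an oriented link $\widehat T_i$.

There are only two ways to match the positive points with the negative ones.
Since $K$ is connected, $T_1$ and $T_2$ induce different matchings. So one of
them, say that of $T_2$, differs from the matching given by $\delta$ and
$\rho\delta$, and then $\widehat T_2$ is a knot. Turning either side of $S$
gives the same mutant, so we may regard $K^*$ as the result of fixing $T_1$
and turning $T_2$. The turn preserves $\delta\cup\rho\delta$. Hence the
closure of the turned tangle is again the oriented knot $\widehat T_2$.

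Now perform an oriented saddle move along $\delta$. Applied to either $K$ or
$K^*$, it yields a link that meets $S$ in two points. In both cases this link
is the connected sum of the knot $\widehat T_2$ with $\widehat T_1$, formed
along the component of $\widehat T_1$ that contains $\rho\delta$. Such a sum
is well defined up to isotopy. Thus $K$ and $K^*$ are each one saddle move
from the same link, and the two saddles form a cobordism of genus one. \qed

\end{document}
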